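# Optimal minimum-degree stability for every forbidden graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\chi(H)=r+1\ge 3$. How many edges may have to be deleted to make an $n$-vertex $H$-free graph of minimum degree at least $cn$ into an $r$-partite graph? We determine the order of magnitude, in terms of Zarankiewicz numbers of subgraphs of $H$, for every $H$ and all but finitely many $c$. In particular, $O(n^{2-2/v(H)})$ edges suffice for every $c$ above Illingworth's stability threshold.

For $3$-chromatic $H$ we give an explicit formula, which answers a question of Xue except at the points $c=1/m$. The exponent can jump at all of these points. We also find how far Allen's optimal bound extends below the Andrásfai–Erdős–Sós threshold, and show that the stability threshold of any graph can be computed to any given precision.

## 1. Introduction

Throughout, $H$ is a graph with $h$ vertices and $\chi(H)=r+1\ge3$. Let $\gamma_r(G)$ be the least number of edges whose deletion makes $G$ $r$-partite. For $0<c<1-1/r$ put
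$$M_H(n,c)=\max\{\gamma_r(G):\ v(G)=n,\ \delta(G)\ge cn,\ H\not\subseteq G\}.$$
The minimum-degree stability problem asks for the order of this function. Asymptotic notation refers to $n\to\infty$ with $H$ and $c$ fixed, and we always assume $n\ge h$. We write $F\to F'$ if there is a homomorphism from $F$ to $F'$, and $F\vee F'$ for the join. Put
$$c_0=\frac{r-2}{r-1},\qquad I=\Big(c_0,\ 1-\frac1r\Big),\qquad \delta_H=\inf\{c:\ M_H(n,c)=o(n^2)\}.$$
Blow-ups of $K_{r-2}\vee C_{2h+1}$ show that $M_H(n,c)=\Theta(n^2)$ for $c\le c_0$, so only $c\in I$ is of interest.

### Previous results

Andrásfai, Erdős and Sós [3] proved that $M_{K_{r+1}}(n,c)=0$ for $c>\frac{3r-4}{3r-1}$. In the same range of $c$, Alon and Sudakov [2] proved $M_H(n,c)=O(n^{2-\rho})$ for every $H$ and some $\rho=\rho(H)>0$. Allen [1] then found the exact order:
$$M_H(n,c)=\Theta(\operatorname{biex}(n,H))\qquad\text{for } c>\tfrac{3r-4}{3r-1}.$$
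Here $\operatorname{biex}(n,H)=\operatorname{ex}(n,\mathcal D(H))$, where $\mathcal D(H)$ is the family of graphs induced by two colour classes in a proper $(r+1)$-colouring of $H$.

The threshold $\delta_H$ is often smaller than $\frac{3r-4}{3r-1}$. For $r=2$ it equals $2/(2g+1)$, where $g$ is least with $H\not\to C_{2g+1}$ (Łuczak and Simonovits [13], Illingworth [8]). For $r\ge3$, Illingworth showed that $\delta_H>c_0$, characterised the graphs attaining each of eleven listed values, and bounded $\delta_H$ for all other graphs. His theorems give, for every $r\geq 2$,
$$H\to K_{r-2}\vee C_5\quad\Longrightarrow\quad \delta_H\le 1-\frac1{r-3/5}.\tag{1}$$

Much less was known for $\delta_H<c\le\frac{3r-4}{3r-1}$. Answering a question of Illingworth, Xue [15] proved that for $r=2$ one has $M_H(n,c)=O(n^{2-\rho})$ for some small $\rho>0$, and asked for the true order. The threshold for $M_H(n,c)$ to vanish was found by Ning, Wang and Xue [14] for $r=2$, and by Hu, Hong, Ma, Liu and Zhang [7] for joins of a clique and an odd cycle.

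### New results

We first describe the constructions that turn out to be extremal.

A **template** $\mathbf T$ is a finite graph $T$ in which some vertices are called **pins** and some edges are called **thin**. The thin edges must form a matching, and no end of a thin edge may be a pin or be adjacent to a pin. Let $N^\circ(v)$ be the set of non-pins joined to $v$ by a non-thin edge. We require $N^\circ(v)\neq\emptyset$ for every $v$. The **degree** of $\mathbf T$ is
$$d(\mathbf T)=\max_w\ \min_{v\in V(T)} w(N^\circ(v)),$$
where $w$ runs over probability distributions on the non-pins.

An **$n$-model** of $\mathbf T$ has a class $V_v$ for each $v\in V(T)$. The class is a single vertex if $v$ is a pin, and an independent set of size $n$ otherwise. A non-thin edge becomes a complete bipartite graph, and a thin edge becomes an arbitrary bipartite graph. The **width** of the model is $\min_{xy\in E(T)}e(V_x,V_y)$. Let $z_{\mathbf T}(n)$ be the largest width of an $H$-free $n$-model, or $0$ if there is no such model, and put
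$$Z_H(n,c)=\max\{z_{\mathbf T}(n):\ \chi(T)>r,\ d(\mathbf T)>c\}.$$

For a family $\mathcal F$ of bipartite graphs with specified left and right sides, the Zarankiewicz number $z(n,\mathcal F)$ is the largest number of edges in an $n\times n$ bipartite graph with no side-preserving copy of a member of $\mathcal F$. It is $0$ if no such graph exists. Lemma 2.1 expresses $z_{\mathbf T}$ explicitly through these numbers.

**Theorem 1.** *For every $H$ there is a finite set $\mathcal B\subset I$ such that*
$$M_H(n,c)=\Theta(Z_H(n,c))\qquad\text{for all } c\in I\setminus\mathcal B.$$
*The function $Z_H(\cdot,c)$ depends only on the interval of $I\setminus\mathcal B$ containing $c$. It is formed by finitely many maxima and minima from $0,1,n,n^2$ and the Zarankiewicz numbers of families of bipartite subgraphs of $H$. Moreover, $M_H(n,c)=O(n^{2-2/h})$ for every $c\in I$ with $c>\delta_H$.*

For $3$-chromatic graphs we identify the templates and the transition points. A **necklace** is a template without pins whose graph is an odd cycle with at least one thin edge. Its **cost** is the least size of a vertex set meeting every $N^\circ(v)$. A necklace of cost at most $m$ has degree at least $1/m$ and length at most $2m-1$. For $m\ge2$, let $\nu_m(n)$ be the maximum of $z_{\mathbf N}(n)$ over the finitely many necklaces $\mathbf N$ of cost at most $m$.

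**Theorem 2.** *If $\chi(H)=3$, $m\ge2$ and $\max\{\delta_H,\frac1{m+1}\}<c<\frac1m$, then*
$$1+M_H(n,c)=\Theta(1+\nu_m(n)).$$
*For the $t$-blow-up $H=C_{2g-1}[t]$ with $g,t\ge2$, we have $M_H(n,c)=\Theta(\operatorname{ex}(n,K_{t,t}))$ for all $\frac2{2g+1}<c<\frac12$.*

Unlike in Allen's range, the answer can depend on $c$, and all the possible transitions can occur for a single graph.

**Theorem 3.** *Let $g\ge2$, and let $1\le s_2\le\dots\le s_g$ be integers. There is a $3$-chromatic graph $H$ with $\delta_H=\frac2{2g+1}$ such that, for $2\le m\le g$,*
$$M_H(n,c)=\Theta(n^{2-1/s_m})\qquad\text{whenever }\ \max\Big\{\delta_H,\frac1{m+1}\Big\}<c<\frac1m.$$

Next we find how far Allen's formula extends.

**Theorem 4.**

(a) *If $\max\{\delta_H,\frac{2r-3}{2r-1}\}<c<1-\frac1r$, then $M_H(n,c)=\Theta(\operatorname{biex}(n,H))$.*

(b) *For all $r,s\ge2$ there is an $(r+1)$-chromatic $H$ with $\delta_H<\frac{2r-3}{2r-1}$ and $\operatorname{biex}(n,H)=O(n)$, such that $M_H(n,c)=\Omega(n^{2-1/s})$ for every $c<\frac{2r-3}{2r-1}$.*

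Finally, the method applies to $\delta_H$ itself. Regard a graph $F$ without isolated vertices as a template with no pins and no thin edges. Let $\delta_{H,L}$ be the maximum of $c_0$ and all the numbers $d(F)$ with $v(F)\le L$, $\chi(F)>r$ and $H\not\to F$.

**Theorem 5.** *For all $r\ge2$ and $\eta>0$ there is a computable $L=L(r,\eta)$ such that $\delta_{H,L}\le\delta_H\le\delta_{H,L}+\eta$ for every $(r+1)$-chromatic $H$. Moreover, $\inf\{\delta_H:\chi(H)=r+1\}=c_0$. Hence $\delta_H$ takes infinitely many values for every $r$.*

**Scope.** We do not determine the order at the finitely many transition points, where it lies between the orders on the two sides. Divisibility can matter there. For example, for large $n$, $M_{C_{11}}(n,1/6)$ is positive if $6\mid n$ and zero otherwise, by Häggkvist's construction and the theorem of Yuan and Peng [16]. For $r\ge3$ we do not give the transition points in closed form. Unlike Allen's, our implicit constants may depend on $c$.

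**Method.** We partition $G$ into boundedly many parts, so that a random sample of constant size forces any two given vertices of a part to receive the same colour. We then sample one edge from each pair of parts that carries many edges. The resulting configuration has bounded size and is not $r$-colourable. Blowing it up loses only a constant factor, however sparse the edge sets are.

Sampling is also used in [15]. The blow-up step uses Erdős's convexity argument [5] and, as in [1], postpones the search for bipartite subgraphs until the end. The partition is in the spirit of the similarity metric of Lovász and Szegedy [12] and of reachability in the absorbing method [11].

## 2. Templates

Let $T^\circ$ be obtained from $T$ by deleting the pins and the thin edges. Then $d(T)\ge d(\mathbf T)$ and $d(T^\circ)\ge d(\mathbf T)$.

If $d(\mathbf T)>c_0$, then any $r-1$ of the sets $N^\circ(v)$ have a common vertex, since the complement of each has weight less than $1/(r-1)$. Choosing vertices greedily gives
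$$d(\mathbf T)>c_0\quad\Longrightarrow\quad\text{every } N^\circ(v)\text{ contains an }(r-1)\text{-clique of }T^\circ.\tag{2}$$

Let $R$ be the set of thin edges, each with a fixed orientation. Let $\Phi$ be the set of homomorphisms $\varphi:H\to T$ under which each pin has at most one preimage. For $\varphi\in\Phi$ and $e=xy\in R$, let $H_{\varphi,e}$ be the bipartite subgraph of $H$ induced between $\varphi^{-1}(x)$ and $\varphi^{-1}(y)$. Put $b=2$ if there are no pins, $b=0$ if two pins are adjacent, and $b=1$ otherwise.

**Lemma 2.1.** *With the convention that an empty maximum is $0$,*
$$z_{\mathbf T}(n)=\max_{f:\Phi\to R}\ \min\Big(\{n^b\}\cup\big\{z\big(n,\{H_{\varphi,e}:f(\varphi)=e\}\big):e\in R\big\}\Big).$$

*Proof.* The thin edges form a matching. So a model with bipartite graphs $G_e$, $e\in R$, contains $H$ if and only if, for some $\varphi\in\Phi$, every $G_e$ contains a side-preserving copy of $H_{\varphi,e}$. Thus the model is $H$-free exactly when each $\varphi$ can be assigned an edge $f(\varphi)$ at which this fails. Given $f$, the graphs $G_e$ can be optimised independently. The least contribution of a non-thin edge to the width is $n^b$. ∎

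**Lemma 2.2.** *Fix a template $\mathbf T$ and $c\in I$. If $\chi(T)>r$ and $d(\mathbf T)>c$, then $M_H(n,c)=\Omega(z_{\mathbf T}(n))$.*

*Proof.* Assume $z:=z_{\mathbf T}(n)>0$, and take an $H$-free $n$-model of width $z$. Perturb an optimal $w$ so that it is positive on all non-pins and still satisfies $w(N^\circ(v))>c$ for every $v$. Shrink each non-pin class $V_v$ to size $w(v)n+O(1)$, leaving $n$ vertices in total. By averaging separately for each thin edge, we can do this so that $e(V_x,V_y)=\Omega(z)$ for all $xy\in E(T)$. The resulting graph $G$ is $H$-free, and $\delta(G)\ge cn$ for large $n$.

Form a graph $T'$ from $T$ as follows. For each thin edge $xy$, delete that edge, add an edge $x'y'$ on two new vertices, and join $x'$ to $N^\circ(x)$ and $y'$ to $N^\circ(y)$. By (2), in a proper $r$-colouring of $T'$ each new vertex $x'$ would have the same colour as $x$. Hence $\chi(T')>r$.

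Define a random homomorphism $T'\to G$ by sending each $v\in V(T)$ to a uniform vertex of $V_v$, and each $x'y'$ to a uniform edge between $V_x$ and $V_y$, all independently. A given edge of $T'$ maps to a given edge of $G$ with probability $O(1/z)$. This is immediate except for the edges $x'v$ with $v\in N^\circ(x)$. For those the probability is at most
$$\frac{n}{e(V_x,V_y)}\cdot\frac1{|V_v|}=O(1/z).$$
Any edge set whose deletion makes $G$ $r$-partite must meet the image of $T'$. Therefore $1\le\gamma_r(G)\cdot O(1/z)$. ∎

**Corollary 2.3.**

(a) *If $H\to T$, then $z_{\mathbf T}(n)=O(n^{2-2/h})$, with a constant depending only on $h$.*

(b) *If $\chi(F)>r$ and $d(F)>\delta_H$, then $H\to F$.*

(c) *If $d(\mathbf T)>\delta_H$ and $z_{\mathbf T}(n)>0$, then $\chi(T^\circ)\le r$.*

*Proof.* (a) If there is a pin, then $z_{\mathbf T}(n)\le n$. Otherwise $\Phi\ne\emptyset$, so in any $H$-free model some $G_e$ avoids some $H_{\varphi,e}$. One side of $H_{\varphi,e}$ has at most $h/2$ vertices. Now apply the Kővári–Sós–Turán bound $z(n,\{K_{s,t}\})=O(n^{2-1/s})$ [10], which holds for either placement of the sides.

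(b) Otherwise $z_F(n)=n^2$, and Lemma 2.2 contradicts the definition of $\delta_H$.

(c) Otherwise $H\to T^\circ$ by (b), so every $n$-model contains $H$. ∎

## 3. Extracting a template

For vertices $u,v$ of a graph $G$ with vertex set $V$, a **$(u,v)$-connector** is a triple $(Q,x,Q')\in V^{r-1}\times V\times V^{r-1}$ such that each of
$$Q\cup\{u\},\qquad Q\cup\{x\},\qquad Q'\cup\{x\},\qquad Q'\cup\{v\}$$
is an $r$-clique. Any proper $r$-colouring of these four cliques gives $u$, $x$ and $v$ the same colour.

**Lemma 3.1.** *Let $c\in I$ and $\kappa=1-(r-1)(1-c)>0$. There is $k=k(r,c)$ such that every $n$-vertex graph with minimum degree at least $cn$ has a vertex partition into at most $k$ parts with the following property. If $u,v$ lie in the same part, then a uniformly random triple $(Q,x,Q')$ is a $(u,v)$-connector with probability at least $\kappa^{2r}/2$.*

*Proof.* All expectations and $L^2$-norms below use uniform probability measures. For $v\in V$ and $Q\in V^{r-1}$, let $B(v,Q)$ be the indicator that $Q\cup\{v\}$ is an $r$-clique. Put
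$$f_u(x)=\mathbb E_Q\,B(u,Q)B(x,Q).$$
Any set of at most $r-1$ vertices has at least $\kappa n$ common neighbours. Choosing the entries of $Q$ one at a time, and then $x$, gives $\|f_u\|\ge\mathbb E_xf_u(x)\ge\kappa^r$.

The function $f_u$ is the image of $B(u,\cdot)$, which has norm at most $1$, under the operator $L^2(V^{r-1})\to L^2(V)$ with kernel $B$. The squares of the singular values of this operator sum to $\mathbb E B^2\le1$. Put $\theta=\kappa^r/4$. At most $\theta^{-2}$ singular values exceed $\theta$. So every $f_u$ is within distance $\theta$ of the unit ball of one fixed subspace of dimension at most $\theta^{-2}$. That ball has a $\theta$-net of size at most $k=\lceil(3/\theta)^{\theta^{-2}}\rceil$.

Group the vertices $u$ according to a net point nearest to $f_u$. For $u,v$ in the same part, $\|f_u-f_v\|\le4\theta=\kappa^r$. Hence
$$\langle f_u,f_v\rangle=\tfrac12\big(\|f_u\|^2+\|f_v\|^2-\|f_u-f_v\|^2\big)\ge\kappa^{2r}/2.$$
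The left side is the probability in question. ∎

The next proposition is the main step of the paper. Note that $L$ does not depend on $H$.

**Proposition 3.2.** *Let $c'<c$ lie in $I$. There is a computable $L=L(r,c,c')$, and for each $H$ a constant $\Lambda$, such that the following holds for large $n$. Let $G$ be an $H$-free $n$-vertex graph with $\delta(G)\ge cn$ and $\gamma:=\gamma_r(G)>0$. Then some template $\mathbf T$ on at most $L$ vertices satisfies*
$$\chi(T)>r,\qquad d(\mathbf T)>c',\qquad z_{\mathbf T}(n)\ge\gamma/\Lambda.$$

*Proof.* **Step 0: constants.** Take $k$ and the partition from Lemma 3.1. Choose $q=q(r,c,c')$ so that, for every set $X$ of at most $2k^2$ vertices, independent uniform vertices $s_1,\dots,s_q$ satisfy both of the following with probability at least $3/4$:

* (S1) every vertex of $X\cup\{s_1,\dots,s_q\}$ is adjacent to $s_i$ for more than $c'q$ indices $i$;
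* (S2) for all $u,v\in X$ in the same part, some of the $s_i$ form a $(u,v)$-connector.

Such a $q$ exists. By Hoeffding's inequality, (S1) fails with probability at most $(q+2k^2)e^{-\Omega(q)}$. Splitting the sample into blocks of size $2r-1$ shows that (S2) fails with probability at most $4k^4(1-\kappa^{2r}/2)^{\lfloor q/(2r-1)\rfloor}$. Put
$$L=q+2k^2,\quad \beta=L^{-L}2^{-L^2},\quad \xi=\tfrac12\beta^{h^q},\quad \tau=\min\Big\{\frac1{10k^4},\frac\xi h\Big\},\quad \Lambda=\frac{k^2}{\tau^2}.$$

**Step 1: popular pairs.** Classify the edges of $G$ by the unordered pair of parts containing their ends, where the two parts may coincide. Call a pair *popular* if it carries at least $\gamma/k^2$ edges. The other pairs carry fewer than $\gamma$ edges in total. By the definition of $\gamma$,
$$\text{every assignment of } r \text{ colours to the parts makes some popular pair monochromatic.}\tag{3}$$
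Let $E_1,\dots,E_p$ be the edge sets of the popular pairs, so $p\le k^2$.

**Step 2: pins.** If $\gamma\le\Lambda$, shrink each $E_j$ to a single edge and call both of its ends *fixed*.

If $\gamma>\Lambda$, treat each $j$ as follows.

* If some vertex lies in at least $\tau|E_j|$ edges of $E_j$, shrink $E_j$ to this star. Its edges have one fixed end, the centre, and one *free* end. After shrinking, $|E_j|\ge\tau\gamma/k^2>1/\tau$.
* Otherwise, call $j$ *spread* and orient the edges of $E_j$ arbitrarily. They have two free ends, the tail and the head.

Choose $e_j\in E_j$ uniformly and independently. In all cases,
$$\text{a free end of } e_j \text{ equals any given vertex with probability at most }\tau.\tag{4}$$
Let $U\subseteq V(G)$ be the set of fixed ends. Let $Y$ be a set of new symbols, one for each free end of each $e_j$. Each $j$ then determines a pair $\hat e_j\subseteq U\cup Y$ naming the two ends of $e_j$. The sets $U$ and $Y$ and the pairs $\hat e_j$ are not random, and $|U\cup Y|\le2k^2$.

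**Step 3: a random template.** Choose $s_1,\dots,s_q$ independently of the $e_j$. Let $W$ be the disjoint union of $U$, $Y$ and $[q]$. Define $\psi:W\to V(G)$ to be the identity on $U$, to send each symbol in $Y$ to the end it names, and to send $i\in[q]$ to $s_i$.

Define a graph $T$ on $W$. Its edges are the pairs $\hat e_j$, and all pairs $ai$ with $a\in W$, $i\in[q]$ and $\psi(a)s_i\in E(G)$. The pins are the vertices of $U$, and the thin edges are the $\hat e_j$ with $j$ spread. The ends of a thin edge are adjacent only to each other and to vertices of $[q]$.

Suppose that (S1) and (S2) hold for $X=\psi(U\cup Y)$. By (S1), we have a template, and the uniform distribution on $[q]$ gives $d(\mathbf T)>c'$. By (S2), a proper $r$-colouring of $T$ would give equal colours to any $a,a'\in U\cup Y$ whose images lie in the same part. By (3), some $\hat e_j$ would then be monochromatic. So $\chi(T)>r$. Call a template with these two properties *good*.

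By (4), the map $\psi$ fails to be injective with probability at most $2k^4\tau+O(1/n)\le1/4$. So with probability at least $1/2$, we obtain a good template and $\psi$ is injective.

Label each vertex of $G$ independently and uniformly with an element of $W$. A given injective $\psi$ sends every $a\in W$ to a vertex labelled $a$ with probability at least $L^{-L}$. There are at most $2^{L^2-1}$ graphs on $W$. We can therefore fix a labelling and one good template $\mathbf T$ of the above form for which the event
$$\mathcal A:\quad\psi\text{ is a homomorphism } T\to G,\text{ and }\psi(a)\text{ has label }a\text{ for every }a\in W$$
has probability at least $\beta$.

**Step 4: blowing up the sample.** Replace $s_1$ by $h$ independent copies, and require $\mathcal A$ to hold for each copy. Conditioning on all other variables and applying Jensen's inequality shows that this has probability at least $\beta^h$. Repeat for $s_2,\dots,s_q$. With probability at least $\beta^{h^q}=2\xi$, the event $\mathcal A$ holds for all $h^q$ choices of one copy of each $s_i$.

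The copies are distinct with probability $1-O(1/n)$. Hence we can fix $h$-element sets $S_1,\dots,S_q$ such that, with probability at least $\xi$ over $(e_1,\dots,e_p)$, the event $\mathcal A$ holds for all $(s_1,\dots,s_q)\in S_1\times\dots\times S_q$. Call such outcomes $(e_1,\dots,e_p)$ *successful*.

Let $E_j'$ be the set of values of $e_j$ in successful outcomes. For $a\in U\cup Y$, let $S_a$ be the set of values of $\psi(a)$ in successful outcomes. These sets have the following properties.

* The sets $S_a$, $a\in W$, are disjoint, because they have different labels.
* $|E'_j|\ge\xi|E_j|$ for every $j$.
* $|S_a|\ge\xi/\tau\ge h$ for $a\in Y$, by (4).
* If $aa'$ is a non-thin edge of $T$, then $S_a$ is completely joined to $S_{a'}$ in $G$. This follows from $\mathcal A$, since such an edge has an end in $[q]\cup U$.

**Step 5: the model.** Consider the subgraph of $G$ formed by these complete bipartite graphs and by the sets $E_j'$ with $j$ spread. Enlarge each non-pin class to size $n$. Give the new vertices all the edges required by non-thin edges of $T$, and no others. This is an $n$-model of $\mathbf T$.

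The model is $H$-free. Indeed, every non-pin class has at least $h$ old vertices. So the new vertices in a copy of $H$ could be replaced by unused old vertices of the same classes, giving a copy of $H$ in $G$.

If $\gamma\le\Lambda$, the width is at least $1\ge\gamma/\Lambda$. If $\gamma>\Lambda$, no two pins are adjacent, and there are three kinds of edges of $T$:

* a thin edge contributes at least $\xi\gamma/k^2$;
* a non-thin edge between non-pins contributes $n^2\ge\gamma$;
* an edge at a pin contributes $n\ge\tau\gamma/k^2$, since a pin is the centre of a star of at least that size in $G$.

Each contribution is at least $\gamma/\Lambda$. ∎

**Proof of Theorem 1.** The graph $H$ has finitely many bipartite subgraphs. By Lemma 2.1, the functions $z_{\mathbf T}$ are therefore maxima of minima of a fixed finite set of functions. In particular, only finitely many different functions $f=z_{\mathbf T}$ occur. For each one that occurs with $\chi(T)>r$, let
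$$c_f=\sup\{d(\mathbf T):\ \chi(T)>r,\ z_{\mathbf T}=f\}.$$
Then $Z_H(n,c)=\max\{f(n):c_f>c\}$. Let $\mathcal B$ be the set of those $c_f$ that lie in $I$. The assertions about $Z_H$ follow.

Applying Lemma 2.2 to one template for each $f$ with $c_f>c$ gives $M_H(n,c)=\Omega(Z_H(n,c))$. If $c\notin\mathcal B$, choose $c'<c$ in the same interval of $I\setminus\mathcal B$. Proposition 3.2 gives $M_H(n,c)\le\Lambda Z_H(n,c')=\Lambda Z_H(n,c)$.

Finally, for any $c>\delta_H$, apply Proposition 3.2 with $c'=\delta_H$. Corollary 2.3(b) gives $H\to T$, and Corollary 2.3(a) gives $M_H(n,c)=O(n^{2-2/h})$. ∎

## 4. Three-chromatic graphs

In this section and the next, $r=2$.

**Lemma 4.1.** *If $\chi(T)>2$, $d(\mathbf T)>\max\{\delta_H,\frac1{m+1}\}$ and $z_{\mathbf T}(n)>1$, then $z_{\mathbf T}(n)\le\nu_m(n)$.*

*Proof.* No two pins are adjacent, since $z_{\mathbf T}(n)>1$. By Corollary 2.3(c), $T^\circ$ is bipartite.

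A *defect* of a closed walk is a visit to a pin or a use of a thin edge. Choose an odd closed walk $C$ in $T$ with as few defects as possible and, subject to that, as short as possible. Splitting at a repeated vertex shows that $C$ is a cycle. It has at least one defect. We will turn $C$ into a necklace of cost at most $m$.

Call a vertex of $C$ *plain* if it is not a pin and neither of its edges on $C$ is thin. Define a graph $A$ on $V(C)$ by joining the two $C$-neighbours of each plain vertex. This is a proper subgraph of the cycle joining vertices two steps apart on $C$. So $A$ is a disjoint union of paths. For distinct $x,y\in V(C)$,
$$N^\circ(x)\cap N^\circ(y)\ne\emptyset\quad\Longrightarrow\quad xy\in E(A).\tag{5}$$
To see this, replace the even arc of $C$ between $x$ and $y$ by a two-edge path through the intersection. By minimality, that arc has no thin edge, has no interior pin, and has length two.

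Call a vertex of $C$ *lonely* if both of its $C$-neighbours are pins. Let $Q$ be the set of lonely vertices, and let $P$ be the set of their $C$-neighbours. For each $v\in Q$ choose $p_v\in N^\circ(v)$. Let $J$ be a largest independent set of $A'=A-(P\cup Q)$.

We claim that the sets
$$N^\circ(x)\ \ (x\in J\cup Q),\qquad N^\circ(p_v)\ \ (v\in Q)$$
are pairwise disjoint. For two members of $J$ this follows from (5). For $v\in Q$, we have $N^\circ(v)\cap N^\circ(p_v)=\emptyset$ because $T^\circ$ has no triangle. Any other intersection would give a walk, with no thin edge and no interior pin, from some $v\in Q$ to some $y\in V(C)\setminus(P\cup\{v\})$. Both arcs of $C$ from $v$ to $y$ have an interior pin. Replacing the arc of the same parity by this walk would reduce the number of defects. This proves the claim.

Under an optimal $w$, each of these sets has weight greater than $1/(m+1)$. Hence
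$$|J|+2|Q|\le m.\tag{6}$$

By König's theorem, $V(A')$ can be partitioned into $|J|$ sets, each an edge of $A'$ or a single vertex. For each such edge, take the plain vertex between its ends. For each single vertex $x$, take a $C$-neighbour of $x$ in $N^\circ(x)$. One exists because $x$ is not lonely, the thin edges form a matching, and their ends are not adjacent to pins. We obtain a set $W_0$ of at most $|J|$ non-pins such that each $x\in V(A')$ has a $C$-neighbour in $W_0\cap N^\circ(x)$.

Orient $C$. For each pin $u$ on $C$, choose a $C$-neighbour $a(u)\in W_0\cup Q$, taking the successor of $u$ whenever that successor is lonely. Make $u$ a non-pin, and declare its edge on $C$ other than $ua(u)$ to be thin.

The thin edges of $C$ still form a matching. Only a lonely vertex could have acquired two of them, and the edge from its predecessor remains non-thin. Thus $C$ has become a necklace $\mathbf N$. Every vertex has a non-thin edge to the set
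$$W_0\cup Q\cup\{\text{predecessors of vertices of }Q\}.$$
By (6), the cost of $\mathbf N$ is at most $m$.

Take an optimal $H$-free $n$-model of $\mathbf T$, and keep only the classes and edges corresponding to $C$. For each former pin $u$, add $n-1$ new vertices to $V_u$, joined exactly to $V_{a(u)}$. This is an $n$-model of $\mathbf N$ of width at least $z_{\mathbf T}(n)$.

In a copy of $H$, the new vertices of each $V_u$ could be replaced by distinct unused vertices of the original class $V_y$, for any $y\in N^\circ(a(u))$ in $\mathbf T$. This would give a copy of $H$ in the original model. So the new model is $H$-free. ∎

We record two tools for computing $\nu_m$.

**Folding.** An odd cycle $C_\ell$ maps to any necklace of length at most $\ell$ so that each thin edge has exactly one preimage edge, and a prescribed edge of $C_\ell$ goes to a non-thin edge. To obtain such a map, wind around once and spend the extra length going back and forth on one non-thin edge.

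**One thin edge.** Let $\mathbf C_m$ be the cycle $v_1\dots v_{2m-1}$ with the single thin edge $v_{2m-1}v_1$. Its cost is at most $m$: take the $v_i$ with $i\equiv2,3\pmod4$, together with $v_{2m-2}$ if $m$ is odd.

**Lemma 4.2.** *Let $H'\subseteq H$ be a blow-up of a graph $F$, and let $D$ be a set of edges of $F$, each blown up to $K_{s,t}$. Suppose every homomorphism $F\to C_{2m-1}$ maps $D$ onto $E(C_{2m-1})$. Then every homomorphism $H\to C_{2m-1}$ maps a copy of $K_{s,t}$ onto each edge. Consequently $\nu_m(n)\ge\frac12\operatorname{ex}(n,K_{s,t})$.*

*Proof.* Fix a homomorphism from $H$ and an edge $ab$ of the cycle. From each class of $H'$ choose a representative, with image outside $\{a,b\}$ if possible. The representatives span a copy of $F$, so some edge of $D$ maps to $ab$. By the choice of representatives, both of its classes map entirely into $\{a,b\}$. They span the required $K_{s,t}$.

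Thus any $K_{s,t}$-free bipartite graph on the thin edge of $\mathbf C_m$ gives an $H$-free model. Since every graph has a bipartite subgraph with at least half its edges, the bound follows. ∎

**Proof of Theorem 2.** The lower bound is Lemma 2.2. The upper bound follows from Proposition 3.2, with $c'=\max\{\delta_H,\frac1{m+1}\}$, and Lemma 4.1.

Now let $H=C_{2g-1}[t]$, so that only $m\le g$ is relevant. By folding, $H$ maps to every necklace of cost at most $m$ with each $H_{\varphi,e}$ equal to $K_{t,t}$ plus isolated vertices. Hence $\nu_m(n)\le\operatorname{ex}(2n,K_{t,t})=O(\operatorname{ex}(n,K_{t,t}))$.

Every homomorphism $C_{2g-1}\to C_3$ uses all three edges. So Lemma 4.2 gives $\nu_m(n)\ge\nu_2(n)\ge\frac12\operatorname{ex}(n,K_{t,t})$. The points $c=1/m$ follow by monotonicity in $c$. ∎

## 5. Proof of Theorem 3

We use two published results.

* If $t>s!$, then $\operatorname{ex}(n,K_{s,t})=\Omega(n^{2-1/s})$ (Kollár, Rónyai and Szabó [9]; the case $s=1$ is trivial).
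* If $F$ is $s$-degenerate and is a blow-up of a tree, with arbitrary class sizes, then $\operatorname{ex}(n,F)=O(n^{2-1/s})$ (Grzesik, Janzer and Nagy [6]).

Put $t=s_g!+1$. For $2\le j\le g$, define a graph $F_j$ as follows. Take vertices $x_i,y_i$ for $i\in\mathbb Z_{2g-1}$, and edges $x_iy_i$ and $y_ix_{i+2}$. These edges form a single cycle $D$. For each $i$, add a path $P_i$ of length $2j-3$ from $x_i$ to $x_{i+1}$, with new interior vertices.

Obtain $H_j$ by blowing up each $x_i$ to $s_j$ vertices and each $y_i$ to $t$ vertices. Let $H$ be the disjoint union of $H_2,\dots,H_g$. We need three properties.

**(i)** There is a homomorphism $H_j\to C_{2g-1}$: send $x_i$ to $i$, send $y_i$ to $i+1$, and fold $P_i$ onto the edge $\{i,i+1\}$. The edges over $\{i,i+1\}$ form a blow-up of the path $y_ix_iP_ix_{i+1}y_{i-1}$, with class sizes
$$t,\ s_j,\ 1,\dots,1,\ s_j,\ t.$$
Deleting the classes from the outside inwards shows that this graph is $s_j$-degenerate. The path has odd length, so reversing it exchanges the two sides of the graph.

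**(ii)** For $j\ge3$ there is a homomorphism $H_j\to C_{2j-3}$: send all $x_i$ to $0$, send all $y_i$ to $1$, and wind each $P_i$ once around the cycle in increasing order. The edges over any edge other than $\{0,1\}$ form a union of disjoint stars.

**(iii)** Every homomorphism $F_j\to C_{2j-1}$ maps $D$ onto all edges of the cycle.

To prove (iii), define the *displacement* of a walk as the number of forward steps of its image minus the number of backward steps. For a closed walk, this is a multiple of $2j-1$ with the same parity as the length. The closed walk formed by $P_i$, $P_{i+1}$ and $x_{i+2}y_ix_i$ has even length $4j-4<2(2j-1)$, so its displacement is zero. Summing over $i$, the displacement of $D$ is twice that of $P_0P_1\cdots P_{2g-2}$. The latter walk has odd length, so its displacement is nonzero. A closed walk with nonzero displacement uses every edge of the cycle, which proves (iii).

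By (i), $H\to C_{2g-1}$. Also $H_2$ contains $C_{2g-1}$. Hence $\chi(H)=3$ and $\delta_H=2/(2g+1)$. By (iii), Lemma 4.2 and [9], we have $\nu_m(n)=\Omega(n^{2-1/s_m})$ for $2\le m\le g$.

For the upper bound, take a necklace of cost at most $m$. Its length is at most $2m-1$. For $j\le m$, map $H_j$ to it by (i) and folding. For $j>m$ we have $2j-3\ge2m-1$, so we can map $H_j$ to it by (ii) and folding, sending $\{0,1\}$ to a non-thin edge.

Each component of each $H_{\varphi,e}$ is now an isolated vertex, a star, or a graph from (i) with $j\le m$. A star lies in a symmetric double star. So each component lies in an $s_m$-degenerate blow-up of a tree that has an automorphism exchanging its sides.

By [6], an $n\times n$ bipartite graph with at least $Kn^{2-1/s_m}$ edges, for a large constant $K$, therefore contains a side-preserving copy of each component. We can find these copies disjointly, since deleting the vertices already used removes only $O(n)$ edges. Hence $\nu_m(n)=O(n^{2-1/s_m})$, and Theorem 2 completes the proof. ∎

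## 6. Proof of Theorem 4

**(a)** The lower bound follows from Allen's theorem and monotonicity in $c$. For the upper bound, by Proposition 3.2 it suffices to show that
$$z_{\mathbf T}(n)\le5\operatorname{biex}(n,H)$$
whenever $\chi(T)>r$ and $d(\mathbf T)>\max\{\delta_H,\frac{2r-3}{2r-1}\}$. We may assume $z_{\mathbf T}(n)>0$. By Corollary 2.3(c), $T^\circ$ has a proper colouring with classes $A_1,\dots,A_r$.

Fix an optimal $w$, and put $a=1-d(\mathbf T)<\frac2{2r-1}$. Say that $v$ *misses* the vertices outside $N^\circ(v)$. Every vertex misses weight at most $a$. So $w(A_i)=a-x_i$ with $x_i\ge0$, and
$$x:=x_1+\dots+x_r=ra-1<a/2.$$
Say that $v$ has *type $i$* if it misses all of $A_i$. It then misses weight at most $x_i$ outside $A_i$. Every vertex of $A_i$ has type $i$.

We now choose an edge $uv$ of $T$, and then vertices $y_j\in A_j$ for $j=2,\dots,r$, each lying in $N^\circ$ of all previously chosen vertices.

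*Case 1: every vertex has a type.* Since $\chi(T)>r$, some edge $uv$ has both ends of the same type, say type $1$. The weight available for $y_j$ is at least
$$a-x_j-2x_1-\sum_{1<i<j}x_i\ \ge\ a-2x>0.$$

*Case 2: some vertex $u$ has no type.* Number the classes so that $u$ misses the most weight in $A_1$. It then misses at most $a/2$ in each other class. Choose $v\in A_1\cap N^\circ(u)$. The weight available for $y_j$ is at least
$$a-x_j-\frac a2-\sum_{i<j}x_i\ \ge\ \frac a2-x>0.$$

In both cases $u,v,y_2,\dots,y_r$ form a clique in which only $uv$ can be thin.

In an $H$-free $n$-model, let $G'$ be the graph between $V_u$ and $V_v$. If $u$ and $v$ are both pins, add to $G'$ as isolated vertices a class $V_y$ with $y\in\bigcap_{j=2}^rN^\circ(y_j)$. Now $G'$ has between $n$ and $2n$ vertices, all completely joined to the complete $(r-1)$-partite graph on $V_{y_2},\dots,V_{y_r}$. Hence $G'$ is $\mathcal D(H)$-free. By averaging, some $n$ of its vertices span at least one fifth of its edges. So $e(G')\le5\operatorname{biex}(n,H)$, as required.

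**(b)** Let $H_0$ be the graph of Section 5 with $g=3$, $s_2=1$ and $s_3=s$, and let $H=K_{r-2}\vee H_0$. By (1), $\delta_H<\frac{2r-3}{2r-1}$. Theorem 3 and part (a) give $\operatorname{biex}(n,H_0)=O(n)$. Since $\mathcal D(H_0)\subseteq\mathcal D(H)$, we also have $\operatorname{biex}(n,H)=O(n)$.

Let $\mathbf T$ be the join of $K_{r-2}$ with the pentagon necklace $\mathbf C_3$. Give weight $\frac2{2r-1}$ to each vertex of $K_{r-2}$, and weight $\frac1{2r-1}$ to each of $v_2,v_3,v_4$. This shows that $d(\mathbf T)\ge\frac{2r-3}{2r-1}$.

Every $(r-2)$-clique of $T$ that meets the pentagon has a bipartite common neighbourhood. So every homomorphism $H\to T$ sends $K_{r-2}$ onto $K_{r-2}$ and sends $H_0$ into the pentagon. By (iii) and Lemma 4.2, it sends a copy of $K_{s,s!+1}$ onto the thin edge. Thus $z_{\mathbf T}(n)=\Omega(n^{2-1/s})$ by [9]. Lemma 2.2 and monotonicity in $c$ finish the proof. ∎

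## 7. Proof of Theorem 5

Corollary 2.3(b) gives $\delta_{H,L}\le\delta_H$ for every $L$.

For the other inequality, choose points $a_1<\dots<a_\ell$, with $\ell\ge2$, that divide $I$ into intervals of length at most $\eta/2$. Let $L$ be the largest of the constants $L(r,a_i,a_{i-1})$ from Proposition 3.2. We may assume $\delta_H>c_0+\eta$. Take the largest $i$ with $a_i<\delta_H$. Then $i\ge2$ and $a_{i-1}\ge\delta_H-\eta$.

Since $M_H(n,a_i)\ne o(n^2)$, there is $\varepsilon>0$ such that, for arbitrarily large $n$, Proposition 3.2 gives a template with
$$v(T)\le L,\qquad\chi(T)>r,\qquad d(\mathbf T)>a_{i-1},\qquad z_{\mathbf T}(n)\ge\varepsilon n^2.$$
By Corollary 2.3(a), $H\not\to T$. Hence $\delta_{H,L}\ge d(T)\ge\delta_H-\eta$.

For the infimum we use a fact about categorical products due to Burr, Erdős and Lovász [4]:

*If $\chi(F),\chi(F')>r$ and every vertex of $F$ lies in an $r$-clique, then $\chi(F\times F')>r$.*

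For completeness, here is the proof. We may assume $F'$ is connected. Suppose $f$ is a proper $r$-colouring of $F\times F'$, and let $K$ be an $r$-clique of $F$. If every $f(\cdot,y)$ repeated a colour on $K$, then choosing a repeated colour for each $y$ would properly colour $F'$. So some $f(\cdot,y)$ is injective on $K$. This forces $f(\cdot,y')=f(\cdot,y)$ on $K$ for every neighbour $y'$ of $y$, and hence for every $y'$. Thus $f(x,y)$ depends only on $x$, and it properly colours $F$. This is a contradiction.

Given $\eta$, take $L$ as above, and list all graphs $F_1,\dots,F_p$ with $v(F_i)\le L$, $\chi(F_i)>r$ and $d(F_i)>c_0$. By (2), every vertex of every $F_i$ lies in an $r$-clique. Therefore
$$H=K_{r+1}\times F_1\times\dots\times F_p$$
has chromatic number $r+1$. It maps to every $F_i$, so $\delta_{H,L}=c_0$ and $c_0<\delta_H\le c_0+\eta$. Since $\eta$ was arbitrary, the theorem follows. ∎
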